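\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Koszul algebras and wonderful models of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational cohomology ring of the minimal De Concini--Procesi model of the Coxeter arrangement of type $D_n$ is Koszul for every $n$. This answers the type $D$ case of a question of Dotsenko. Types $A$ and $B$ are theorems of Dotsenko and Coron. The result holds for all restrictions of the arrangement as well. It gives a quadratic presentation of the rational homotopy Lie algebra of these varieties, and we show that each boundary divisor injects on rational homotopy groups.
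\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $\overline{M}_{0,n+1}$ can be built from the Coxeter arrangement of type $A_{n-1}$ by blowing up the irreducible flats in projective space. De Concini and Procesi \cite{DCP} carried out this construction for an arbitrary arrangement, and the result is called its \emph{minimal wonderful model}. Blowing up all flats gives the \emph{maximal} model. The cohomology rings of both are generated by divisor classes and have combinatorial presentations \cite{DCP,FY}.

A connected graded $\bQ$-algebra $A$ is \emph{Koszul} if $\Tor^A_p(\bQ,\bQ)$ is concentrated in degree $p$ for all $p$. For the cohomology ring of a wonderful model, with $H^2$ placed in degree one, this property reduces the computation of all rational homotopy groups to linear algebra in $H^2$ and $H^4$. Dotsenko \cite{Dot} proved that $H^*(\overline{M}_{0,n+1},\bQ)$ is Koszul, answering a question of Manin. He asked whether the same holds for other wonderful models, in particular for the minimal models of types $B$ and $D$.

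Two general results have been obtained since. Mastroeni and McCullough \cite{MM} proved that the Chow ring of a matroid is Koszul, which covers the maximal models. Coron \cite{Cor} constructed quadratic Gr\"obner bases under a supersolvability hypothesis, which covers the minimal model of type $B_n$. The arrangement of type $D_n$ is not supersolvable for $n\ge4$, and neither result applies to its minimal model.

\subsection{The Koszul property in type \texorpdfstring{$D$}{D}}
For a finite set $I$ and a subset $K\subseteq I$, let $\cD(I,K)$ be the arrangement in $\bC^I$ of the hyperplanes
\[
x_i=\pm x_j\quad(i\ne j\in I),\qquad x_k=0\quad(k\in K),
\]
and let $Y(I,K)$ be its minimal projective wonderful model. Type $D$ is the case $K=\varnothing$, and type $B$ is the case $K=I$. The family is closed under restriction to flats.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For all $K\subseteq I$, the ring $H^*(Y(I,K),\bQ)$ is Koszul. In particular, the minimal wonderful model of type $D_n$ has Koszul rational cohomology for every $n$.
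\end{thm}

Type $D$ was the only infinite series of reflection arrangements not covered by \cite{Dot,Cor}. Indeed, the arrangement of $G(r,1,n)$ is supersolvable, and for $r\ge3$ the arrangement of $G(r,r,n)$ has the same irreducible flats of codimension at least two, hence the same minimal model. We do not treat the exceptional groups, or coefficients of positive characteristic.

\subsection{Rational homotopy groups}
For a smooth projective variety $Y$ with no odd cohomology, let $\fg(Y)$ be the graded Lie superalgebra generated by $H_2(Y,\bQ)$ in degree one, whose relations are the image of the coproduct $H_4(Y,\bQ)\to\Sym^2H_2(Y,\bQ)$.

\begin{cor}[Corollary \ref{cor:homotopy}]
For $Y=Y(I,K)$ we have $\pi_*(\Omega Y)\otimes\bQ\cong\fg(Y)$. The inclusion of any irreducible boundary divisor in $Y$ is injective on rational homotopy groups.
\end{cor}

The injectivity statement is part of the induction that proves Theorem \ref{thm:intro}. Forgetting a coordinate exhibits $Y(I,K)$ as an iterated blowup of a $\bP^1$-bundle over a smaller model, as in Keel's description of $\overline{M}_{0,n+1}$ \cite{Kee}. Two difficulties arise that are absent in types $A$ and $B$.

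First, this projection is not flat: some fibers contain a quintic del Pezzo surface. We use conic classes on these surfaces to produce a \emph{Conca generator}, in the sense of \cite{Con,AIS}, in the derived fiber of the map of cohomology rings. Second, the divisor $x_k=0$ is no longer a section of a projection, so its injectivity is not formal. We prove it by adding a coordinate. An element of the kernel then lies in a free Lie superalgebra and is killed by a derivation, which we show to be injective.

Section \ref{sec:models} contains the geometry, Section \ref{sec:algebra} the homological algebra, and Section \ref{sec:proof} the induction.

\section{Wonderful models}\label{sec:models}

All varieties below are smooth and projective over $\bC$ and have no odd cohomology. We write $A(Y)=\bigoplus_jH^{2j}(Y,\bQ)$, graded by $j$.

Let $\cH$ be a finite set of proper subspaces of a vector space $V$. We denote by $Y(V,\cH)$ the closure of the graph of
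\[
\bP(V)\dashrightarrow\prod_{G\in\cH}\bP(V/G).
\]
Hyperplanes and the zero subspace can be added to $\cH$, or removed from it, without effect. We write $h$ and $h_G$ for the pullbacks of the hyperplane classes of $\bP(V)$ and $\bP(V/G)$. The \emph{traces} of $\cH$ on a subspace $X$ are the subspaces $X\cap G$ with $G\in\cH$ and $G\not\supseteq X$. If no member of $\cH$ contains $X$, then by definition the strict transform of $\bP(X)$ is the model defined by these traces.

Now let $V=\bC^I$. For $S\subseteq I$ and $\varepsilon\in\{\pm1\}^S$, put
\[
\Delta_{S,\varepsilon}=\{\varepsilon_ix_i=\varepsilon_jx_j\text{ for }i,j\in S\}\quad(|S|\ge2),
\qquad
Z_S=\{x_i=0\text{ for }i\in S\}\quad(|S|\ge1).
\]
We call these subspaces \emph{irreducible}, with \emph{support} $S$. They are the irreducible flats of the arrangement of type $B$. A pair $\{i,j\}$ is \emph{split} if it is disjoint from $K$. In that case only two hyperplanes of $\cD(I,K)$ contain $Z_{ij}$.

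The \emph{centers} of $(I,K)$ are the nonzero irreducible subspaces of codimension at least two, other than the $Z_{ij}$ with $\{i,j\}$ split. The minimal model $Y=Y(I,K)$ is $Y(V,\cH)$, where $\cH$ is the set of centers. For a nonzero flat $X$ of $\cD(I,K)$, let $Y_X$ be the model of $\bP(X)$ defined by the traces of the centers.

We use the following facts from \cite{DCP}. The variety $Y$ is the blowup of $\bP(V)$ along the centers, in order of increasing dimension. Its boundary has simple normal crossings, with one component $D_G$ for each $G$ that is a center or a hyperplane of $\cD(I,K)$. Moreover:
\begin{enumerate}
\item[(W1)] If $G$ and $G'$ are incomparable and $G\cap G'$ is a center or zero, then $D_G\cap D_{G'}=\varnothing$.
\item[(W2)] For a center $G$ we have $D_G\cong Y^G\times Y_G$, where $Y^G$ is the model of $\bP(V/G)$ defined by the centers containing $G$. The natural morphism $Y\to Y^G$ restricts to the first projection. If $G'\not\supseteq G$, then $D_G\to\bP(V/G')$ is the composite $D_G\to Y_G\to\bP(G/(G\cap G'))\subseteq\bP(V/G')$.
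\item[(W3)] For a center $G$ we have $h_G=h-\sum[D_{G'}]$, summed over the centers $G'\subseteq G$. The classes $h$ and $h_G$ span $A^1(Y)$.
\end{enumerate}

\begin{lem}\label{lem:restriction}
Let $n\in I$, $I'=I\setminus\{n\}$ and $K'=K\cap I'$. Identify each hyperplane $H$ below with $\bC^{I'}$ by forgetting $x_n$. The restricted arrangement and the divisor $D_H=Y_H$ are as follows.
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{c|c|c}
hyperplane $H$ & restricted arrangement & $Y_H$\\ \hline
$x_n=\pm x_i$ & $\cD(I',K'\cup\{i\})$ & $Y(I',K'\cup\{i\})$\\
$x_n=0$, with $n\in K$ & $\cD(I',I')$ & $Y(I',I')$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
The middle column is immediate. The centers whose support omits $n$ have as nonzero traces exactly the centers of $(I',K')$. Consider a center $G$ with support $S\cup\{n\}$, where $S\subseteq I'$.

Suppose $H=\{x_n=\pm x_i\}$. If $G=Z_{S\cup\{n\}}$, its trace is $Z_{S\cup\{i\}}$. If $G$ is of type $\Delta$, its trace is of type $\Delta$ with support $S\cup\{i\}$, unless $i\in S$ and the signs disagree, in which case it is $Z_S$. Apart from hyperplanes and zero, the only new traces are therefore the $Z_{ij}$ with $\{i,j\}$ split. Each of them occurs, as the trace of $Z_{ijn}$.

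If $H=\{x_n=0\}$, the trace of $G$ is $Z_S$, and every $S$ with $|S|\ge2$ occurs.
\end{proof}

For a split pair $\{i,j\}$, let $W_{ij}\subset Y(I,K)$ be the strict transform of $\bP(Z_{ij})$. Restricting first to $x_j=x_i$ and then to $x_i=0$ shows that $W_{ij}=Y_{Z_{ij}}\cong Y(J,J)$, where $J=I\setminus\{i,j\}$.

Recall the blowup formula. If $C\subset Y$ is smooth of codimension $c$, the cohomology of the blowup is isomorphic to $A(Y)\oplus\bigoplus_{s=1}^{c-1}A(C)(-s)$ as a graded $A(Y)$-module. The summand with $s=1$ is embedded by pulling back to the exceptional divisor and pushing forward.

\begin{lem}\label{lem:enlarge}
Let $K\subseteq\widehat K\subseteq I$. Then $Y(I,\widehat K)$ is obtained from $Y=Y(I,K)$ by blowing up the $W_{ij}$ for the pairs that are split for $K$ but not for $\widehat K$. As $A(Y)$-modules,
\[
A(Y(I,\widehat K))\cong A(Y)\oplus\bigoplus A(W_{ij})(-1),
\]
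with the sum over these pairs.
\end{lem}

\begin{proof}
The new centers have codimension two, so they may be blown up last. The trace of one new center on another is some $Z_S$ with $|S|\ge3$, which is zero or already a center. Hence the earlier of these blowups do not change the strict transforms of the later centers.
\end{proof}

To study the projection we change the order of the blowups. A set of nonzero subspaces is a \emph{building set} if, for each nonzero intersection $X$ of its members, the minimal members containing $X$ meet transversally. The \emph{dominant transform} of a subvariety under a blowup is its preimage if it lies in the center, and its strict transform otherwise. Li's theorem \cite[Thm.~1.3]{Li} says that if every initial segment of an ordering of $\cH$ is a building set, then $Y(V,\cH)$ is obtained by blowing up the dominant transforms in that order, and these are smooth. Reordering so that a $\bP^1$-bundle appears at an intermediate stage is also used in \cite[\S2]{DRZ}, for polydiagonals.

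\begin{lem}\label{lem:building}
Let $\cH$ be a set of nonzero irreducible subspaces. Suppose that, for every nonzero irreducible $X$, the members of $\cH$ containing $X$ have at most one minimal element. Then $\cH$ is a building set.
\end{lem}

\begin{proof}
An intersection $X$ of members is an intersection of irreducible subspaces $X_a$ with disjoint supports. An irreducible subspace containing $X$ contains some $X_a$, and its support lies in that of $X_a$. So the minimal members containing $X$ have disjoint supports, and hence are transversal.
\end{proof}

Let $|I|\ge4$ and $n\in I$, and put $Y'=Y(I',K')$ in the notation of Lemma \ref{lem:restriction}. The line $\bC e_n=Z_{I'}$ is a center, and the other centers containing it are the preimages of the centers of $(I',K')$. Forgetting $x_n$ thus defines a morphism
\[
\pi:Y\longrightarrow Y'.
\]

\begin{prop}\label{prop:projection}
Suppose that $|I|\ge4$, and that $n\notin K$ or $K=I$. Put $R=A(Y')$. Then, as graded $R$-modules,
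\begin{equation}\label{eq:decomposition}
A(Y)\cong R\oplus R(-1)\oplus\bigoplus_\alpha A(D_\alpha)(-1)\oplus\bigoplus_{\{i,j\}}\bigl(A(W_{ij})(-1)\oplus A(W_{ij})(-2)\bigr).
\end{equation}
Here the $D_\alpha$ are boundary divisors of $Y'$, with repetitions, the last sum is over the split pairs in $I'$, and $W_{ij}\subset Y'$.
\end{prop}

\begin{proof}
Call a center \emph{vertical} if it contains $e_n$, and \emph{horizontal} otherwise. Call $Z_{ijn}$ \emph{special} if $\{i,j\}\subseteq I'$ is split. List the vertical centers first and the horizontal ones second, each in order of increasing dimension. Among the horizontal centers of codimension three, put the special ones last.

Let $\cH$ be an initial segment, and let $X\notin\cH$ be nonzero and irreducible. No horizontal member of $\cH$ contains $X$. Indeed, if $X$ is a center, such a member would come after $X$; and if $X$ is not a center, no center contains it. For the same reason $X+\bC e_n$, which is irreducible or equal to $V$, either belongs to $\cH$ or lies in no member of $\cH$. By Lemma \ref{lem:building}, Li's theorem applies.

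The first blowup gives a $\bP^1$-bundle over $\bP(\bC^{I'})$. The remaining vertical centers are pulled back from the base, so blowing them up gives a $\bP^1$-bundle $P\to Y'$. This accounts for $R\oplus R(-1)$.

Let $X$ be a horizontal center with support $S\cup\{n\}$, and let $\overline X\cong X$ be its image in $\bC^{I'}$. By the hypothesis on $n$, the subspace $\overline X$ is a center or a hyperplane of $(I',K')$, unless $X$ is special. So the dominant transform $W_X\subset Y'$ of $\bP(\overline X)$ is a boundary divisor, except that $W_X=W_{ij}$ when $X=Z_{ijn}$ is special. Choose $i\in S$ and a hyperplane $H=\{x_n=\pm x_i\}$ containing $X$. It defines a section of $P$, and the dominant transform of $\bP(X)$ in $P$ is the part of this section over $W_X$. No earlier horizontal center contains $X$, so from then on we take strict transforms. Let $C_X$ be the transform at the moment when it is blown up. We claim that $C_X\to W_X$ is an isomorphism.

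By the proof of Lemma \ref{lem:restriction}, the only new traces of horizontal centers on $H$ are the $Z_{il}$ with $\{i,l\}$ split. They come only from special centers and from centers of codimension two. If $X$ is of neither kind, the strict transform of $\bP(H)$ is thus still isomorphic to $Y'$ when $X$ is reached, and the claim follows.

If $X$ is special or has codimension two, it lies in no earlier center. So $C_X$ is the model defined by the traces of the earlier centers on $X\cong\overline X$. The only traces that could distinguish it from $W_X$ are $\overline X\cap Z_{il}=Z_{S\cup\{l\}}$. If $|S\cup\{l\}|\ge3$, this is zero or a center of $(I',K')$. Otherwise it is a hyperplane of $\overline X$. This proves the claim.

Thus $C_X$ has codimension three if $X$ is special and codimension two otherwise. The blowup formula gives \eqref{eq:decomposition}.
\end{proof}

\section{Koszul algebras and linear modules}\label{sec:algebra}

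Let $R$ be a connected graded commutative $\bQ$-algebra and $M$ a graded $R$-module, both of finite dimension. The $s$-th \emph{strand} of $\Tor^R(M,\bQ)$ is
\[
\Tor^R(M,\bQ)^s=\bigoplus_p\Tor^R_p(M,\bQ)_{p+s}.
\]
We call $M$ \emph{linear} if all strands other than $s=0$ vanish. So $R$ is Koszul exactly when $\bQ$ is linear. Retracts and tensor products of Koszul algebras are Koszul.

\subsection{Linearity and the Lie superalgebra}
The Lie superalgebra $\fg(Y)$ is functorial in $Y$ and takes products to products. If $A=A(Y)$ is Koszul, the enveloping algebra $U\fg(Y)$ is the quadratic dual $A^!$. The Koszul complex then identifies the graded dual of $\Tor^A(M,\bQ)^s$ with the $s$-th homology of a complex
\begin{equation}\label{eq:koszul}
\cdots\longrightarrow A^!\otimes M_{s}^*\longrightarrow A^!\otimes M_{s-1}^*\longrightarrow\cdots
\end{equation}
of free left $A^!$-modules, which is functorial in $M$; see \cite[Ch.~2]{PP}. In this way the dual of each strand is a left $U\fg(Y)$-module. The following consequence is standard.

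\begin{lem}\label{lem:duality}
Let $W\to Y$ be a morphism, with $A(W)$ and $A(Y)$ Koszul. The graded dual of $\Tor^{A(Y)}(A(W),\bQ)^s$ is isomorphic to
\[
\Tor_s^{U\fg(W)}(U\fg(Y),\bQ)
\]
as a left $U\fg(Y)$-module. In particular, if $\fg(W)\to\fg(Y)$ is injective, then $A(W)$ is a linear $A(Y)$-module, and the dual of its strand $0$ is $U\fg(Y)\otimes_{U\fg(W)}\bQ$.
\end{lem}

\begin{proof}
Put $A=A(Y)$ and $B=A(W)$. For $M=B$, the complex \eqref{eq:koszul} is $A^!\otimes_{B^!}(B^!\otimes B^*)$, and $B^!\otimes B^*$ is the Koszul resolution of $\bQ$ over $B^!$. If $\fg(W)\to\fg(Y)$ is injective, then $A^!$ is free over $B^!$ by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\subsection{A relative criterion}
An element $\ell$ as in the next lemma is called a Conca generator. For $R=\bQ$, the statement goes back to Conca \cite{Con} and to Avramov, Iyengar and \c{S}ega \cite{AIS}. We apply their idea to the algebra $\Tor^R(A,\bQ)$, graded by strands.

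\begin{lem}\label{lem:conca}
Let $R\to A$ be a homomorphism of finite-dimensional connected graded commutative algebras, with $R$ Koszul, and put $F=\Tor^R(A,\bQ)$. Suppose that $F=\bQ\oplus F^1\oplus F^2$. Suppose also that some $\ell\in A$ of degree one satisfies
\[
\ell^2=0\ \text{ in }F,\qquad \ell F^1=F^2.
\]
Then $A$ is Koszul. Moreover, a finite-dimensional graded $A$-module $M$ is linear if the $F$-module $\Tor^R(M,\bQ)$ is generated by its strand $0$ and annihilated by $\ell$.
\end{lem}

\begin{proof}
The class of $\ell$ has homological degree zero, so it is central in $F$. Let $N$ be any graded $F$-module that is generated by $N^0$ and annihilated by $\ell$. We show by induction on $q$ that $\Tor_q^F(N,\bQ)$ lies in strand $q$. The case $q=0$ is clear.

Let $\Omega$ be the kernel of $E=N^0\otimes F\to N$. It contains $\ell E=\ell E^0\oplus E^2$, which is generated in strand $1$ and annihilated by $\ell$. The quotient $\Omega/\ell E$ is concentrated in strand $1$. After a shift, both modules satisfy the hypotheses on $N$. Since $\Tor^F_q(N,\bQ)\cong\Tor^F_{q-1}(\Omega,\bQ)$ for $q\ge1$, this completes the induction.

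Let $T$ be a graded Tate resolution of $\bQ$ over $R$ \cite{Tat}; it is a differential graded algebra, free as an $R$-module. The algebra $A\otimes_RT$ has homology $F$ and is a nonnegative complex of free $A$-modules. Hence
\[
(M\otimes_RT)\otimes^{\mathbf L}_{A\otimes_RT}\bQ\simeq M\otimes_A^{\mathbf L}\bQ.
\]
Filtering the bar construction of the left side by length gives the Eilenberg--Moore spectral sequence
\[
\Tor_q^F\bigl(\Tor^R(M,\bQ),\bQ\bigr)_p\Longrightarrow\Tor^A_{p+q}(M,\bQ),
\]
where $p$ is the homological degree inherited from $\Tor^R$. It preserves the internal degree and is finite in each internal degree. Under the hypothesis on $M$, the term indexed by $(p,q)$ lies in strand $q$, that is, in internal degree $p+q$. So $M$ is linear.

Finally, $M=\bQ$ satisfies the hypothesis, because $\Tor^R(\bQ,\bQ)$ is concentrated in strand $0$.
\end{proof}

\section{The Koszul property of \texorpdfstring{$Y(I,K)$}{Y(I,K)}}\label{sec:proof}

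We prove Theorem \ref{thm:intro} in the following stronger form.

\begin{thm}\label{thm:main}
Let $K\subseteq I$ and $Y=Y(I,K)$.
\begin{enumerate}
\item[(a)] The algebra $A(Y)$ is Koszul.
\item[(b)] For every hyperplane $H$ of $\cD(I,K)$, the map $\fg(Y_H)\to\fg(Y)$ is injective.
\end{enumerate}
\end{thm}

For $|I|\le2$ this is trivial. For $|I|=3$, the variety $Y$ is the blowup of $\bP^2$ in at least four points. Part (a) follows from Lemma \ref{lem:conca}, with $R=\bQ$ and $\ell$ the class of a line through one of the points. For (b), note that $\fg(\bP^1)$ has basis $f,[f,f]$, where $f$ is the fundamental class. The degree two part of $\fg(Y)$ is the quotient of $\Sym^2H_2(Y,\bQ)$ by one tensor of rank at least five. Consequently,
\begin{equation}\label{eq:surface}
\text{if $c,e\in H_2(Y,\bQ)$ are linearly independent, then so are $[c,c]$ and $[e,e]$.}
\end{equation}
In particular $[c,c]\ne0$ for $c\ne0$, which gives (b).

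\subsection{From hyperplanes to boundary divisors}
Let $X$ be a nonzero flat of $\cD(I,K)$. Choose a chain of flats $V\supset X_1\supset\dots\supset X_r=X$, each a hyperplane in the previous one. By Lemma \ref{lem:restriction}, this gives inclusions $Y_X\subset\dots\subset Y_{X_1}\subset Y$, each of the kind considered in (b). Let
\[
\lambda_X:\fg(Y_X)\longrightarrow\fg(Y)
\]
be the induced map. The corresponding map on $A^1$ sends $h$ to $h$. It sends $h_G$ to $h_{X\cap G}$ if $G\not\supseteq X$, and to $0$ otherwise. By (W3), and since $\fg(Y_X)$ is generated in degree one, $\lambda_X$ does not depend on the chain. If $X$ is a center, the same comparison and (W2) show that $\lambda_X$ is induced by $\{\mathrm{pt}\}\times Y_X\subset D_X\subset Y$.

\begin{lem}\label{lem:boundary}
Suppose Theorem \ref{thm:main} holds for $\cD(I,K)$ and all its restrictions. Let $W\subset Y$ be a boundary divisor or one of the $W_{ij}$. Then $A(W)$ is Koszul, $\fg(W)\to\fg(Y)$ is injective, and $A(W)$ is a linear $A(Y)$-module.
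\end{lem}

\begin{proof}
By hypothesis each $A(Y_X)$ is Koszul and each $\lambda_X$ is injective. This gives the first two assertions for hyperplane divisors and for the $W_{ij}$.

Let $W=D_G=Y^G\times Y_G$ for a center $G$. By (W2), $Y^G$ is a retract of $Y$, so $A(Y^G)$ and $A(W)$ are Koszul. The composite $\fg(Y^G)\times\fg(Y_G)\to\fg(Y)\to\fg(Y^G)$ is the first projection. The kernel of $\fg(W)\to\fg(Y)$ is therefore $\ker\lambda_G=0$.

In all cases, linearity follows from Lemma \ref{lem:duality}.
\end{proof}

\subsection{Forgetting a coordinate}

\begin{prop}\label{prop:forget}
Suppose that $|I|\ge4$, and that $n\notin K$ or $K=I$. Suppose Theorem \ref{thm:main} holds for $\cD(I',K')$ and all its restrictions. Then $A=A(Y)$ is Koszul, and $A(Y_H)$ is a linear $A$-module for each hyperplane $H=\{x_n=\pm x_i\}$.
\end{prop}

\begin{proof}
Put $R=A(Y')$ and $F=\Tor^R(A,\bQ)$. By Proposition \ref{prop:projection} and Lemma \ref{lem:boundary},
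\begin{equation}\label{eq:strands}
F=\bQ\oplus F^1\oplus F^2,\qquad F^2\cong\bigoplus_{\{i,j\}}\Tor^R(A(W_{ij}),\bQ)(-2),
\end{equation}
where $\{i,j\}$ runs over the split pairs in $I'$.

\emph{Step 1: a Conca generator.} For a split pair $\{i,j\}\subseteq I'$, let $E_{ij}\subset Y$ be the boundary divisor of $Z_{ijn}$. By (W2),
\[
E_{ij}=S_{ij}\times W_{ij},
\]
where $S_{ij}$ is the plane $\bP(V/Z_{ijn})$ blown up at the four points given by the $\Delta_{ijn,\varepsilon}$. No center containing $e_n$ contains $Z_{ijn}$, so $\pi$ restricts to the second projection. The $E_{ij}$ are pairwise disjoint by (W1).

For each split pair, choose one of the four subspaces $\Delta_{ijn,\varepsilon}$ and call it $G_{ij}$. Put
\[
\ell=\sum_{\{i,j\}}h_{G_{ij}}.
\]
By (W2), only the term $h_{G_{ij}}$ is nonzero on a fiber $S_{ij}$, where it is the class of a line through one of the four points. By (W3), the class $[E_{ij}]$ restricts on $S_{ij}$ to minus the class of a general line. Hence
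\begin{equation}\label{eq:numbers}
\int_{S_{ij}}\ell^2=0,\qquad\int_{S_{ij}}\ell\cdot[E_{ij}]=-1.
\end{equation}

Consider the $R$-linear maps
\[
\iota:\bigoplus A(W_{ij})(-1)\longrightarrow A,\qquad\tau:A\longrightarrow\bigoplus A(W_{ij})(-2).
\]
Here $\iota$ pulls back to $E_{ij}$ and pushes forward to $Y$, while $\tau$ restricts to $E_{ij}$ and integrates over $S_{ij}$. Disjointness and \eqref{eq:numbers} give $\tau(\ell\cdot\iota(w))=-w$. So $\tau$ maps $\ell F^1$ onto $\bigoplus\Tor^R(A(W_{ij}),\bQ)(-2)$. By \eqref{eq:strands}, this space has the same finite dimension as $F^2$ in each homological degree. It follows that $\ell F^1=F^2$ and that $\tau$ is injective on $F^2$. Since $\tau(\ell^2)=0$ by \eqref{eq:numbers}, we get $\ell^2=0$ in $F$. By Lemma \ref{lem:conca}, $A$ is Koszul.

\emph{Step 2: the hyperplane.} Fix $H=\{x_n=\pm x_i\}$. In Step 1, choose $G_{ij}\subset H$ for every split pair containing $i$. By Lemmas \ref{lem:restriction} and \ref{lem:enlarge}, the morphism $Y_H\to Y'$ is the blowup of the corresponding $W_{ij}$. These are pairwise disjoint, because the divisors of the hyperplanes $x_i=x_j$ are disjoint for distinct $j$ by (W1). Let $B_{ij}\subset Y_H$ be the exceptional divisors. Then
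\[
M:=A(Y_H)=R\oplus\bigoplus_jA(W_{ij})(-1).
\]
The boundary divisors $E_{ij}$ and $Y_H$ meet, since $Z_{ijn}\subset H$. Their intersection is transversal and lies over $W_{ij}$, so it equals $B_{ij}$. Thus $\iota$ followed by restriction to $Y_H$ gives the inclusions of the summands $A(W_{ij})(-1)$ in $M$. Consequently $F\to\Tor^R(M,\bQ)$ is surjective, and $\Tor^R(M,\bQ)$ is generated by $1$.

It remains to see that $\ell\cdot1=0$, that is, that $\ell|_{Y_H}$ is pulled back from $Y'$. For this it suffices that $\ell$ have degree zero on a fiber of each $B_{ij}\to W_{ij}$. Such a fiber lies in $S_{ij}$, where $\ell=h_{G_{ij}}$. This class vanishes on $Y_H$, because $G_{ij}$ is a hyperplane in $H$. By Lemma \ref{lem:conca}, $M$ is linear.
\end{proof}

If $A(Y_H)$ is known to be Koszul, the linearity in Proposition \ref{prop:forget} implies (b) for $H$. Indeed, let $\fk$ and $\overline\fg$ be the kernel and image of $\fg(Y_H)\to\fg(Y)$. By Lemma \ref{lem:duality} and the Poincar\'e--Birkhoff--Witt theorem, the dual of strand $1$ is $U\fg(Y)\otimes_{U\overline\fg}(\fk/[\fk,\fk])$. Since $\fk$ is positively graded, this vanishes only if $\fk=0$.

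\subsection{Adding a coordinate}
The coordinate hyperplanes remain. We call $|I\setminus K|$ the \emph{defect} of $(I,K)$. It does not increase under restriction, and it is unchanged when a new index is added to both $I$ and $K$.

\begin{prop}\label{prop:add}
Let $b\ge1$. Suppose Theorem \ref{thm:main} holds in defect less than $b$. Suppose also that, in defect $b$, part (a) holds and part (b) holds for the hyperplanes $x_i=\pm x_j$. Then (b) holds in defect $b$ for the hyperplanes $x_k=0$.
\end{prop}

\begin{proof}
Let $(I,K)$ have defect $b$ and let $k\in K$. Add an index $m$, and put
\[
I^+=I\cup\{m\},\qquad Y^+=Y(I^+,K\cup\{m\}),\qquad\widehat Y=Y(I^+,I^+),\qquad G=Z_{km}.
\]
Restricting $Y^+$ to $x_m=x_k$ gives $Y(I,K)$. Restricting further to $x_k=0$ gives the divisor in question, which we call $N$. So it suffices to show that $\lambda_G:\fg(N)\to\fg(Y^+)$ is injective.

The same two restrictions of $\widehat Y$ also give $N$, and $\lambda_G$ factors as
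\[
\fg(N)\longrightarrow\fg(\widehat Y)\longrightarrow\fg(Y^+).
\]
The first map is injective because $\widehat Y$ has defect zero. The second is surjective because it is so in degree one. Let $\fk$ be its kernel. We must show that $\fg(N)\cap\fk=0$.

The divisor of $G$ in $\widehat Y$ is $\bP^1\times N$. Let $f\in H_2(\widehat Y,\bQ)$ be the class of $\bP^1\times\{\mathrm{pt}\}$, and put $y=[f,f]$. This even element commutes with $\fg(N)$. It is therefore enough to prove that $\ad y$ is injective on $\fk$.

\emph{Step 1: $U\fk$ is a free algebra.} Write $U=U\fg(Y^+)$. For a split pair $\{i,j\}$, the subvariety $W_{ij}\subset Y^+$ is obtained by restricting to $x_j=x_i$, and then to a coordinate hyperplane in a model of defect $b-2$. By hypothesis, $\fg(W_{ij})\to\fg(Y^+)$ is injective. Lemma \ref{lem:enlarge} gives
\[
A(\widehat Y)\cong A(Y^+)\oplus\bigoplus_{\{i,j\}}A(W_{ij})(-1).
\]
All the algebras here are Koszul, so Lemma \ref{lem:duality} applies to both sides. We also have
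\[
\Tor_s^{U\fg(\widehat Y)}(U,\bQ)\cong\Tor_s^{U\fk}(\bQ,\bQ),
\]
where $U$ acts on the right-hand side through the adjoint action on $\fk$. Comparing strands $1$ and $2$ yields
\begin{equation}\label{eq:generators}
Q:=\fk/[\fk,\fk]\cong\bigoplus_{\{i,j\}}U\otimes_{U\fg(W_{ij})}\bQ,\qquad\Tor_2^{U\fk}(\bQ,\bQ)=0,
\end{equation}
the first isomorphism being $U$-linear. A connected graded algebra with vanishing $\Tor_2$ is free. Hence, if $\fm\subset U\fk$ is the augmentation ideal, multiplication gives $Q^{\otimes r}\cong\fm^r/\fm^{r+1}$ for all $r\ge1$.

\emph{Step 2: the image $\bar y\in\fg(Y^+)$ of $y$ lies in no $\fg(W_{ij})$.} Forgetting all coordinates except $x_i,x_k,x_m$ gives a morphism from $Y^+$ to the surface $\Sigma=Y(\{i,k,m\},\{k,m\})$. It sends the image of $f$ to the class $e$ of the exceptional curve over $x_k=x_m=0$, and so it sends $\bar y$ to $[e,e]$. It maps $W_{ij}$ into the strict transform of the line $x_i=0$. If $c$ is the class of that curve, the image of $\fg(W_{ij})$ in $\fg(\Sigma)$ lies in the span of $c$ and $[c,c]$. The classes $c$ and $e$ are linearly independent, so the assertion follows from \eqref{eq:surface}.

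\emph{Step 3: conclusion.} By Step 2, for each split pair there is an ordered homogeneous basis of $\fg(Y^+)$ that begins with $\bar y$ and ends with a basis of $\fg(W_{ij})$. By the Poincar\'e--Birkhoff--Witt theorem, each summand of $Q$ in \eqref{eq:generators} is then a free module over the polynomial ring $\bQ[\bar y]$. So $Q^{\otimes r}$ is free over $\bQ[y_1,\dots,y_r]$, where $y_a$ acts as $\bar y$ on the $a$-th factor.

The even derivation $\ad y$ of $U\fk$ preserves the powers of $\fm$. It acts on $\fm^r/\fm^{r+1}=Q^{\otimes r}$ as $y_1+\dots+y_r$, hence injectively. Since $\bigcap_r\fm^r=0$, it is injective on $\fm$, which contains $\fk$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases $|I|\le3$ were treated above, so let $|I|\ge4$. We use induction on the defect $b$.

Let $b=0$. By Lemma \ref{lem:restriction}, each $Y_H$ is a section of a projection $\pi$, which gives (b). Part (a) then follows from Proposition \ref{prop:forget}, by induction on $|I|$.

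Let $b\ge1$, and assume the theorem in smaller defect for all $I$. For any $n\notin K$, the pair $(I',K')$ and all its restrictions have defect less than $b$. Proposition \ref{prop:forget} therefore gives (a). It also shows that $A(Y_H)$ is linear for $H=\{x_n=\pm x_i\}$. This algebra is Koszul, since $Y_H$ has smaller defect, so (b) holds for $H$ by the observation following that proposition.

If $H=\{x_n=\pm x_i\}$ with $i,n\in K$, then $Y_H$ is a section of $\pi$ by Lemma \ref{lem:restriction}, so (b) holds again. We have now verified the hypotheses of Proposition \ref{prop:add} for all pairs of defect $b$, and that proposition completes the induction.
\end{proof}

\begin{cor}\label{cor:homotopy}
Let $Y=Y(I,K)$. Then $\pi_*(\Omega Y)\otimes\bQ\cong\fg(Y)$, and the inclusion of any irreducible boundary divisor is injective on rational homotopy groups. If $P(t)=\sum_j\dim H^{2j}(Y,\bQ)\,t^j$ and $\rho_j=\dim\pi_{j+1}(Y)\otimes\bQ$, then
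\[
\frac{\prod_{j\ \mathrm{odd}}(1+t^j)^{\rho_j}}{\prod_{j\ \mathrm{even}}(1-t^j)^{\rho_j}}=\frac1{P(-t)}.
\]
\end{cor}

\begin{proof}
The variety $Y$ and its boundary divisors are smooth, projective and rational. They are therefore simply connected, and they are formal by \cite{DGMS}. Their cohomology rings are Koszul by Theorem \ref{thm:main} and Lemma \ref{lem:boundary}. For a simply connected formal space of finite type with Koszul cohomology, the rational homotopy Lie algebra is the Koszul dual Lie algebra of the cohomology \cite{Ber}. Here it is generated by $\pi_2\otimes\bQ=H_2$, so the identification with $\fg$ is natural. Injectivity now follows from Lemma \ref{lem:boundary}. Both sides of the displayed identity equal the Hilbert series of $U\fg(Y)=A(Y)^!$.
\end{proof}

\begin{ex}[Type $D_4$]
Here $Y$ is the blowup of $\bP^3$ in $12$ points and $16$ lines, and $Y'$ is the quintic del Pezzo surface. In \eqref{eq:decomposition} there are $20$ divisors $D_\alpha\cong\bP^1$ and three points $W_{ij}$. Hence
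\[
P(t)=(1+t)(1+5t+t^2)+20t(1+t)+3(t+t^2)=1+29t+29t^2+t^3.
\]
So $H_*(\Omega Y,\bQ)$ has Poincar\'e series $(1-t)^{-1}(1-28t+t^2)^{-1}$.
\end{ex}

\end{document}
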